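\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[A normal form for perfect complexes with small homology]{A normal form for perfect complexes with small homology for extensions by $\ZZ/2\times\ZZ/2$}
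\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of R\"uping and Stephan's classification of perfect cochain complexes with four-dimensional total homology for the groups $(\ZZ/2\times\ZZ/2)\rtimes Q$, where $Q$ has odd order and the coefficient field has characteristic two. A rank estimate and a change of basis turn each such complex into the Koszul complex of a quotient of a polynomial ring by two parameters. As an application we determine which of these complexes are homotopy equivalent to finite, free ones.
\end{abstract}

\maketitle

\section{Introduction}

Free actions of a finite group $G$ on products of spheres can be studied through their cellular cochains. If a finite, free $G$-CW complex has the homotopy type of $S^m\times S^n$, then its cochains with coefficients in a field $\FF$ form a perfect complex over $\FF[G]$ with four-dimensional total homology. An important test case is the alternating group $A_4=(\ZZ/2\times\ZZ/2)\rtimes C_3$, for which Oliver \cite{oliver} excluded free actions on $S^n\times S^n$.

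On the algebraic side, Benson and Carlson \cite{bensoncarlson} built perfect complexes from systems of parameters in group cohomology. R\"uping and Stephan \cite[Theorem~1.1]{RS} showed that for extensions of groups of odd order by $\ZZ/2\times\ZZ/2$, parameter ideals classify the perfect complexes with four-dimensional homology up to a shift and a twist. This underlies their rigidity theorems for $A_4$-actions in \cite{RS,RS2}. We give a short proof of their classification, together with an explicit representative for each class.

\begin{theorem}[see Theorem~\ref{thm:classification}]\label{thm:intro}
Suppose that $\FF$ has characteristic two and that a finite group $Q$ of odd order acts on $P=\ZZ/2\times\ZZ/2$. Write $S=H^*(BP;\FF)$. To a perfect cochain complex $C$ over $\FF[P\rtimes Q]$ with $\dim_\FF H^*(C)=4$ assign
\[
l=\min\{i\mid H^i(C)\neq0\},\qquad
L=\Ext^l_{\FF[P]}(\FF,C),\qquad
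J=\operatorname{Ann}_S\Ext^*_{\FF[P]}(\FF,C).
\]
This defines a bijection from the quasi-isomorphism classes of such complexes to the triples consisting of an integer $l$, the isomorphism class of a one-dimensional $Q$-representation $L$, and a $Q$-invariant parameter ideal $J\subset S$. The inverse sends $(l,L,J)$ to $\FF[P]\otimes L\otimes S/J$ with the Koszul differential, where $L$ is placed in degree $l$.
\end{theorem}

The description of $H^*(C)$ as a twisted exterior algebra, which accompanies the theorem in \cite{RS}, is recovered in Corollary~\ref{cor:homology}.

The proof in \cite{RS} develops an equivariant spectral sequence and an equivariant version of Carlsson's BGG correspondence \cite{carlsson}, and then constructs a quasi-isomorphism of dg modules over $S$ by successive lifting. Those tools have a wider scope, and we neither use nor reprove them. Instead we work directly with the matrix of the differential. In Section~\ref{sec:minimal} we write a minimal complex as $\FF[P]\otimes M$, where $M=\Ext^*_{\FF[P]}(\FF,C)$. Its differential is the Koszul differential of the $S$-module $M$ plus one quadratic term. In Section~\ref{sec:linear} we show that four-dimensional homology forces $M$ to be cyclic, and that for cyclic $M$ a change of basis removes the quadratic term. The classification follows in Section~\ref{sec:classification}.

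Several ingredients have antecedents. The dictionary between graded $S$-modules and linear complexes is the elementary part of the BGG correspondence; see \cite[Section~2]{EFS}. The equivariant choice of generators of $\FF[P]$ is taken from \cite[Lemma~6.5]{RS}, and our rank estimate is a variant of the count in \cite[Lemma~4.1]{RS}. The Koszul complex of $S/J$ occurs in the proof of \cite[Proposition~4.3]{RS} as the first page of a spectral sequence. Our point is that it is already the complex itself. We prove this by a graded form of the trace argument in Nakajima's proof of the smoothness of the Hilbert scheme of points in the plane \cite[Theorem~1.9]{nakajima}. The quadratic term plays the role of the obstruction class in $\Ext^2$ in the classification results of Bousfield \cite{bousfield} and Bentmann and Meyer \cite{bentmannmeyer}, but no obstruction theory is needed here.

In Section~\ref{sec:finiteness}, which is not part of the proof of Theorem~\ref{thm:intro}, we read off the finiteness obstruction from the normal form. The case of $A_4$ is \cite[Theorem~1.2]{RS}.

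\begin{theorem}[see Theorem~\ref{thm:finite}]
The complex with triple $(l,L,J)$ is homotopy equivalent to a finite, free one if and only if every $q\neq1$ in $Q$ fixes a nonzero homogeneous element of even degree in $J/S^{>0}J$.
\end{theorem}

\section{Minimal complexes for extensions by \texorpdfstring{$\ZZ/2\times\ZZ/2$}{Z/2 x Z/2}}\label{sec:minimal}

Fix $\FF$, $P$ and $Q$ as in Theorem~\ref{thm:intro} and set $G=P\rtimes Q$. Tensor products and dimensions are taken over $\FF$. We use left modules; inversion in $G$ converts them to the right modules of \cite{RS}. A \emph{perfect} complex is a bounded cochain complex of finitely generated projective modules. By Maschke's theorem, $Q$-stable subspaces of $Q$-representations have $Q$-stable complements.

Let $A=\FF[P]$, with augmentation ideal $I$. Every element of $I$ has square zero, and $I^2$ is spanned by the $Q$-fixed element $\sum_{g\in P}g$. Choose a $Q$-stable complement $V$ of $I^2$ in $I$ and a basis $y_1,y_2$ of $V$. With $z=y_1y_2$ we obtain a $Q$-stable decomposition
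\[
A=\FF\oplus V\oplus\FF z,\qquad y_1^2=y_2^2=0,
\]
in which $z$ is fixed by $Q$. The cohomology ring $S=\Ext_A^*(\FF,\FF)$ is the symmetric algebra on $S^1=(I/I^2)^*=V^*$. Thus $S=\FF[x_1,x_2]$ for the basis $x_1,x_2$ dual to $y_1,y_2$. Put $\mm=(x_1,x_2)$. A \emph{parameter ideal} is an ideal of finite codimension in $S$ that is generated by two homogeneous elements of positive degree.

For a graded $Q$-representation $M$, we let $P$ act on the first factor of $A\otimes M$ and let $Q$ act diagonally. The result is the projective $\FF[G]$-module induced from $M$, graded by the degrees of $M$. For $\lambda\in A$ and $a\in\End_\FF(M)$, we abbreviate the operator $\lambda\otimes a$ to $\lambda a$.

\begin{definition}
An \emph{equivariant $S$-module} is a graded $S$-module $M$ with a linear, degree-preserving $Q$-action such that $q(sv)=q(s)q(v)$ for $q\in Q$, $s\in S$ and $v\in M$. Given such an $M$ and a $Q$-linear map $c\colon M\to M$ of degree one, let $K(M,c)$ be $A\otimes M$ with differential
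\[
d=\delta+zc,\qquad\text{where }\delta=y_1x_1+y_2x_2.
\]
We call $K(M)=K(M,0)$ the \emph{Koszul complex} of $M$.
\end{definition}

Here $d^2=z(x_1x_2+x_2x_1)=0$. Moreover, $d$ is $G$-linear, because $z$ and the canonical element $\sum_i y_i\otimes x_i$ of $V\otimes V^*$ are fixed by $Q$. Hence $K(M,c)$ is a perfect complex over $\FF[G]$ whenever $M$ is finite-dimensional.

\begin{lemma}\label{lem:minimal}
Every perfect complex $C$ over $\FF[G]$ is homotopy equivalent to some $K(M,c)$ with $M$ finite-dimensional.
\end{lemma}
\begin{proof}
The ideal $I\cdot\FF[G]$ is nilpotent with semisimple quotient $\FF[Q]$, so it is the radical of $\FF[G]$. If $d$ is nonzero modulo the radical, then one of its components between indecomposable summands is an isomorphism, and Gaussian elimination splits off a contractible summand of $C$. Repeating this, we may assume that $d(C)\subset IC$.

Let $M$ be a graded, $Q$-stable complement of $IC$ in $C$. Since $C$ is projective over the local ring $A$, multiplication $A\otimes M\to C$ is bijective, and it is $G$-linear. Now $d$ is a $Q$-fixed element of $I\otimes\End_\FF(M)$, so
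\[
d=y_1a_1+y_2a_2+zc
\]
for linear maps $a_1,a_2,c\colon M\to M$ of degree one. From $0=d^2=z(a_1a_2+a_2a_1)$ we see that $x_i\mapsto a_i$ makes $M$ a graded $S$-module. The decomposition $I=V\oplus\FF z$ is $Q$-stable, so $y_1a_1+y_2a_2$ and $zc$ are both fixed by $Q$. This says that the map $V^*\to\End_\FF(M)$, $x_i\mapsto a_i$, is equivariant and that $c$ is $Q$-linear.
\end{proof}

The invariants in Theorem~\ref{thm:intro} can be read off from $M$.

\begin{lemma}\label{lem:ext}
Let $C=K(M,c)$ with $M$ finite-dimensional and nonzero. Then $\Ext_A^*(\FF,C)\cong M$ as equivariant $S$-modules, and $H^*(C)$ has the same lowest nonzero degree as $M$.
\end{lemma}
\begin{proof}
As $A$ is self-injective, $C$ is a bounded complex of injective $A$-modules. So $\Ext_A^*(\FF,C)$ is the homology of $C^P=z\otimes M$. This complex has zero differential, and $v\mapsto z\otimes v$ identifies it with $M$ as a graded $Q$-representation.

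The class $x_1$ is represented by the extension $0\to\FF\xrightarrow{y_1}A/(y_2)\to\FF\to0$. Applying $\Hom_A(-,C)$ shows that $x_1$ acts as the connecting homomorphism of
\[
0\longrightarrow C^P\longrightarrow\{w\in C\mid y_2w=0\}\xrightarrow{\ y_1\ }C^P\longrightarrow0.
\]
The element $z\otimes v$ lifts to $y_2\otimes v$, and $d(y_2\otimes v)=z\otimes x_1v$. Thus the two actions of $x_1$ agree, and by symmetry so do those of $x_2$.

Finally, if $l$ is the lowest degree of $M$, then $C$ vanishes below degree $l$ and $z\otimes M^l$ is a nonzero space of cocycles in degree $l$.
\end{proof}

\section{Linearizing the differential}\label{sec:linear}

In this section, $M$ is a nonzero, finite-dimensional equivariant $S$-module. We first bound its number of generators in terms of the homology of $K(M,c)$.

\begin{lemma}\label{lem:rank}
We have $\dim H^*(K(M,c))\geq2+2\dim M/\mm M$. In particular, if $K(M,c)$ has four-dimensional homology, then $M$ is a cyclic $S$-module.
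\end{lemma}
\begin{proof}
Let $N=\dim M$ and $g=\dim M/\mm M$. The image of $I\otimes M$ under $d$ is $z\otimes\mm M$, of dimension $N-g$. The image of $1\otimes M$ has dimension at most $N-1$, since $d$ vanishes in the top degree of $M$. Therefore
\[
\dim H^*(K(M,c))=4N-2\rank d\geq4N-2(2N-g-1)=2+2g.
\]
If the left-hand side is $4$, then $g=1$, and $M$ is cyclic by the graded Nakayama lemma.
\end{proof}

Let $E^j$ be the space of $\FF$-linear endomorphisms of $M$ of degree $j$. We regard $x_1,x_2$ as elements of $E^1$.

\begin{lemma}\label{lem:trace}
If $M$ is cyclic, then $E^1=[x_1,E^0]+[x_2,E^0]$.
\end{lemma}
\begin{proof}
For each $j$, the pairing $E^j\times E^{-j}\to\FF$, $(a,b)\mapsto\tr(ab)$, is perfect. So it suffices to show that any $e\in E^{-1}$ orthogonal to both $[x_1,E^0]$ and $[x_2,E^0]$ is zero. For all $u\in E^0$ we have
\[
\tr(u[e,x_i])=\tr([x_i,u]e)=0.
\]
Hence $[e,x_i]=0$ for $i=1,2$, that is, $e$ is $S$-linear. A homogeneous generator of $M$ lies in the lowest degree of $M$, and $e$ lowers degrees. Thus $e$ kills the generator, and $e=0$.
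\end{proof}

\begin{proposition}\label{prop:linear}
If $M$ is cyclic, then $K(M,c)\cong K(M)$ as complexes of $\FF[G]$-modules.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:trace}, we can write $c=[x_1,u_2]+[x_2,u_1]$ with $u_1,u_2\in E^0$. The $A$-linear map $T=1+y_1u_1+y_2u_2$ satisfies
\[
T(\delta+zc)=\delta+z(c+u_1x_2+u_2x_1)=\delta+z(x_1u_2+x_2u_1)=\delta T.
\]
Since $\delta$ and $zc$ commute with $Q$, the average $\overline T=|Q|^{-1}\sum_{q\in Q}qTq^{-1}$ satisfies the same equation. So $\overline T$ is a $G$-linear chain map $K(M,c)\to K(M)$. It lies in $1+I\otimes E^0$ and $I$ is nilpotent, so it is invertible.
\end{proof}

\begin{example}
The hypothesis on $M$ cannot be dropped. The complex $A\xrightarrow{z}A$ is of the form $K(M,c)$ with $M$ two-dimensional and $\mm M=0$. Its homology has dimension six, whereas that of $K(M)$ has dimension eight.
\end{example}

\section{Perfect complexes with four-dimensional homology}\label{sec:classification}

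It remains to recall the homology of the Koszul complex of a cyclic module. We write $\Sigma^{-1}$ for the shift that lowers degrees by one.

\begin{lemma}\label{lem:koszul}
Let $J\subset\mm$ be a homogeneous, $Q$-invariant ideal of finite codimension. Then $H^*(K(S/J))$ is four-dimensional if and only if $J$ is a parameter ideal. In that case $H^*(K(S/J))\cong\bigwedge(\Sigma^{-1}J/\mm J)$ as graded $Q$-representations.
\end{lemma}
\begin{proof}
Written as $S\to V\otimes S\to z\otimes S$, the complex $K(S)$ is the Koszul resolution of $\FF$ over $S$. It is $Q$-equivariant, as $z$ is fixed. Since $K(S/J)=K(S)\otimes_SS/J$, we get
\[
H^*(K(S/J))\cong\bigoplus_{i=0}^2\Sigma^{-i}\Tor_i^S(\FF,S/J).
\]
The three terms of $K(S/J)$ have dimensions $N,2N,N$ for $N=\dim S/J$, so $\dim\Tor_0+\dim\Tor_2=\dim\Tor_1$. As $\Tor_1=J/\mm J$, the total dimension is $2\dim J/\mm J$, twice the minimal number of homogeneous generators of $J$. No proper principal ideal has finite codimension, so the first claim follows.

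Suppose that $J$ is a parameter ideal, and let $W$ be a graded, $Q$-stable complement of $\mm J$ in $J$. A homogeneous basis of $W$ consists of two generators of $J$, which are coprime because $S/J$ is finite-dimensional. Hence
\begin{equation}\label{eq:resolution}
0\longrightarrow S\otimes{\textstyle\bigwedge^2}W\longrightarrow S\otimes W\longrightarrow S\longrightarrow S/J\longrightarrow0
\end{equation}
is an equivariant minimal free resolution, and $\Tor_i^S(\FF,S/J)\cong\bigwedge^iW$.
\end{proof}

For a triple $(l,L,J)$ as in Theorem~\ref{thm:intro}, we place $L$ in degree $l$ and set
\[
K(l,L,J)=K(L\otimes S/J)\cong L\otimes K(S/J).
\]

\begin{theorem}\label{thm:classification}
The assignment $C\mapsto(l,L,J)$ of Theorem~\ref{thm:intro} is a bijection with inverse $(l,L,J)\mapsto K(l,L,J)$. More precisely:
\begin{enumerate}
\item for every triple, $K(l,L,J)$ is a perfect complex with four-dimensional homology whose invariants are $l$, $L$ and $J$;
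\item if $C$ is a perfect complex with four-dimensional homology and invariants $l$, $L$ and $J$, then $L$ is one-dimensional, $J$ is a $Q$-invariant parameter ideal, and $C$ is homotopy equivalent to $K(l,L,J)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The invariants depend only on the quasi-isomorphism class, so (1) and (2) imply the first sentence. Part (1) follows from Lemmas~\ref{lem:koszul} and~\ref{lem:ext}.

For (2), we may assume by Lemma~\ref{lem:minimal} that $C=K(M,c)$ with $M$ finite-dimensional and nonzero. By Lemma~\ref{lem:ext}, $l$ is the lowest degree of $M$, $L\cong M^l$, and $J$ is the annihilator of $M$. In particular, $J$ is a proper, homogeneous, $Q$-invariant ideal of finite codimension. By Lemma~\ref{lem:rank}, the module $M$ is cyclic. So $L$ is one-dimensional, and multiplication is an isomorphism $L\otimes S/J\to M$ of equivariant $S$-modules. Proposition~\ref{prop:linear} now gives $C\cong K(M)\cong L\otimes K(S/J)$, and Lemma~\ref{lem:koszul} shows that $J$ is a parameter ideal.
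\end{proof}

Combining the theorem with Lemmas~\ref{lem:ext} and~\ref{lem:koszul} gives the following.

\begin{corollary}\label{cor:homology}
Let $C$ correspond to $(l,L,J)$, with $L$ placed in degree $l$. Then $\Ext_A^*(\FF,C)\cong L\otimes S/J$ as equivariant $S$-modules, and
\[
H^*(C)\cong L\otimes{\textstyle\bigwedge}(\Sigma^{-1}J/\mm J)
\]
as graded $Q$-representations. If the parameters of $J$ have degrees $m+1$ and $n+1$, then $H^*(C)$ has a basis in degrees $l$, $l+m$, $l+n$ and $l+m+n$.\qed
\end{corollary}

\section{An application to finiteness obstructions}\label{sec:finiteness}

We use the algebraic form of Wall's criterion \cite{ranicki}: a perfect complex $C$ over a ring $R$ is homotopy equivalent to a bounded complex of finitely generated free modules if and only if $\sum_i(-1)^i[C^i]$ is an integer multiple of $[R]$ in $K_0(R)$.

\begin{theorem}\label{thm:finite}
Let $C$ correspond to $(l,L,J)$. Then $C$ is homotopy equivalent to a finite, free complex over $\FF[G]$ if and only if every $q\neq1$ in $Q$ fixes a nonzero homogeneous element of even degree in $J/\mm J$.
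\end{theorem}
\begin{proof}
We may take $C=K(M)$ with $M=L\otimes S/J$. Induction $K_0(\FF[Q])\to K_0(\FF[G])$ sends $[M^i]$ to $[C^i]$ and $[\FF[Q]]$ to $[\FF[G]]$, and it has the left inverse $[X]\mapsto[X/IX]$. So we must decide whether $\sum_i(-1)^i[M^i]$ is an integer multiple of $[\FF[Q]]$. Virtual $\FF[Q]$-modules are determined by their Brauer characters. Hence this holds exactly when the Brauer character $\chi$ of the alternating sum vanishes at all $q\neq1$. Indeed, the factor $\chi(1)/|Q|$ is then the multiplicity of the trivial representation, and thus an integer.

Fix $q\in Q$. Lift its eigenvalues on $L$, on $S^1$ and on $J/\mm J$ to complex roots of unity $\lambda$, $\xi_1,\xi_2$ and $\omega_1,\omega_2$, respectively, where $\omega_j$ occurs in degree $d_j$. By \eqref{eq:resolution}, the graded Brauer character of $M$ at $q$ is
\[
\lambda t^l\,\frac{(1-\omega_1t^{d_1})(1-\omega_2t^{d_2})}{(1-\xi_1t)(1-\xi_2t)},
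\]
and $\chi(q)$ is its value at $t=-1$. All these roots of unity have odd order. So the denominator is nonzero at $t=-1$, and the numerator vanishes there if and only if, for some $j$, we have $\omega_j=1$ and $d_j$ is even.
\end{proof}

\begin{remark}
For $Q=C_3$, the condition asks for a nonzero homogeneous invariant of even degree in $J/\mm J$. Lifting it to the complement $W$ from the proof of Lemma~\ref{lem:koszul}, we see that this is equivalent to $J$ having a $C_3$-invariant parameter of even degree. This is the criterion for $A_4$ in \cite[Theorem~1.2]{RS}.
\end{remark}

\end{document}
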